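\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\fn}{\mathfrak n}
\newcommand{\proofheading}[1]{%
  \par\noindent{\normalfont\bfseries #1}\enspace\ignorespaces}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\begin{document}
\title[An elementary proof of the Miyaoka--Mori criterion]{An Elementary Proof of the Miyaoka--Mori Criterion via Jets and the Nullstellensatz}
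\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14H60, 14J45}

\begin{abstract}
We give a short proof that a smooth projective variety contains a
rational curve through each point of any curve of negative canonical
degree. The rational curves are obtained from the jet algebra of Guo and
Xie by counting monomials and applying Riemann--Roch on the given curve
and the Nullstellensatz. The proof is the same in every characteristic.
It uses neither Frobenius nor schemes of morphisms, and it needs no
intersection theory on jet spaces. With Kleiman's theorem and two-point
bend-and-break, it also recovers the effective domination theorem of Guo
and Xie.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Miyaoka and Mori~\cite{MM86} showed that a rational curve passes through
each point of a curve on which the canonical class is negative.
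Following Mori~\cite{Mor79}, they reduce modulo $p$, compose with
Frobenius until the curve deforms, break off a rational curve of
controlled degree, and return to characteristic zero. Accounts are given
in~\cite[Chapter~3]{Deb01} and~\cite[II.5]{Kol96}.

Guo and Xie~\cite{GX26} recently presented an algebraic proof, found by
the Pharos system, that stays in characteristic zero. It computes an
intersection number on a weighted projective bundle of jets, deduces
that this bundle contains a negative curve, and realizes that curve by a
line bundle on a finite cover. We keep their jets and show that the
criterion needs none of these three steps. It is enough to consider
linear maps from the graded pieces of the jet algebra to line bundles on
the original curve.

\begin{theorem}[Miyaoka--Mori]\label{thm:main}
Let $X$ be a projective variety over an algebraically closed field
$\Bbbk$ of any characteristic. Let $C$ be a smooth connected projective
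curve, and let $f:C\to X$ be a nonconstant morphism whose image lies in
the smooth locus of $X$. Assume that
\[
 -K_X\cdot f_*[C]=\deg f^*T_X>0.
\]
Then each closed point $x\in f(C)$ is the image of $0$ under some
nonconstant morphism $\PP^1\to X$.
\end{theorem}

For $X$ smooth and $\Bbbk$ of characteristic zero, this is
\cite[Theorem~1.1]{GX26}. Our argument also leads to the refinement
\cite[Theorem~1.2]{GX26}, in which $\equiv$ stands for numerical
equivalence.

\begin{theorem}[Effective domination]\label{thm:domination}
In Theorem~\ref{thm:main}, assume that $X$ is smooth. There exists
$\mu\in\mathbb Q_{>0}$ such that each closed point $x\in f(C)$ lies on
an integral rational curve $R_x$ with
\[
 f_*[C]\equiv\mu R_x+Q_x,\qquad -K_X\cdot R_x\leq\dim X+1,
\]
for some effective one-cycle $Q_x$ with rational coefficients.
Consequently $\mu\,P\cdot R_x\leq P\cdot f_*[C]$ for all nef real
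Cartier divisors $P$.
\end{theorem}

\subsection{The construction}
Embed $X$ in $\PP^N$, and choose an integer $\delta\geq1$ such that its
ideal is generated by forms $F_j$ of degree at most $\delta$. Put
\[
 n=\dim X,\qquad A=f^*\OO_X(1),\qquad a=\deg A>0,\qquad
 d=\deg f^*T_X>0.
\]
The map $f$ is given by a tuple $s=(f_0,\ldots,f_N)$ of sections of $A$
without common zeros. The harmonic series diverges, so we may fix an
integer $r\geq1$ such that
\begin{equation}\label{eq:order}
 d\sum_{q=1}^{k}\frac1q>(n+1)\delta a,\qquad\text{where }k=\delta r.
\end{equation}
We look for a polynomial curve $s+b_1t+\cdots+b_rt^r$ in the affine cone
over $X$ that does not stay on the line through $s$. Such a curve
projects to a rational curve of degree at most $r$ in $X$.

Let $\cS=\bigoplus_m\cS_m$ be the algebra of functions on the $k$-jets
$s+B_1t+\cdots+B_kt^k$ of the cone, where $B_q$ has weight $q$. Each
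$\cS_m$ is a vector bundle on $C$. A count of monomials and
Riemann--Roch give nonzero maps $\varphi:\cS_m\to M$ to line bundles
for which
\[
 \deg M+\frac{am}{r}
\]
is as negative as we wish. Composing $\varphi$ with multiplication by a
coordinate of $B_q$ raises $\deg M$ by $a$ and lowers $m$ by $q$. For
$q>r$ this decreases the displayed quantity. Hence, among the maps for
which it lies below a given bound, one with least $m$ kills all
multiples of $B_{r+1},\ldots,B_k$. It therefore descends to the algebra
of polynomial curves of degree at most $r$. If all these curves stayed
on the line through $s$, the Nullstellensatz would bound $\deg M$ from
below. This contradiction gives a rational curve through the generic
point of $f(C)$, which we then specialize.

The genus of $C$ enters only as an additive constant in Riemann--Roch,
and it is absorbed by taking $m$ large. This is why we do not have to
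pass to a cover of $C$ to obtain the contradiction.

\subsection{Related work}
The closest work is~\cite{GX26}, and three ideas in the proof of
Theorem~\ref{thm:main} come from it: to use based jets in the cone, to
play the harmonic sum against $\delta$, and to observe that a jet of low
polynomial degree satisfies the equations of the cone exactly. The
filtration in Lemma~\ref{lem:filtration} and the harmonic sum it
produces go back to Green and Griffiths~\cite{GG80}; see
Demailly~\cite{Dem11}, and Cadorel~\cite{Cad26} for arbitrary
characteristic. The specialization in Section~\ref{sec:points} is
classical. What we add is Section~\ref{sec:polynomial}, which passes
directly from the degrees of the bundles $\cS_m$ to a polynomial curve.
The further steps needed for Theorem~\ref{thm:domination}, after
Lemma~\ref{lem:curve}, follow~\cite[\S\S3, 4, 6]{GX26}. No result
of~\cite{GX26} is assumed.

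Compared with the classical proof, ours dispenses with the construction
of $\operatorname{Hom}(C,X)$ and the estimate for its dimension, with
bend-and-break, and with the passage to characteristic $p$ and back.
Among other recent approaches, Chen and Tseng~\cite{CT26} use
intersection numbers on weighted jet spaces to study rational curves
relative to a divisor. Du, Guo, and Xie~\cite{DGX26} construct rational
curves on Fano manifolds from holomorphic disks, and Li, Sun, Wang, and
Zhou~\cite{LSWZ26} prove a K\"ahler form of the criterion by a
variational method and Gromov compactness.

Our degree bound $r$ depends only on $n$, $\delta$, and $a/d$. Like the
bound in~\cite{GX26}, it is exponential in $a/d$. We do not recover the
linear bound $2na/d$ of~\cite{MM86}, or its optimal form $(n+1)a/d$ due
to Jovinelly, Lehmann, and Riedl~\cite{JLR}.

Section~\ref{sec:jets} estimates the slopes of the bundles $\cS_m$,
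Section~\ref{sec:polynomial} finds the polynomial curve, and
Section~\ref{sec:points} finishes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:domination} is needed only for
Theorem~\ref{thm:domination}.

\section{Weighted jets and the slope estimate}\label{sec:jets}

We keep the notation of the introduction, including the integers $r$
and $k$ of~\eqref{eq:order}.

\subsection{The jet algebra}
Let $U\subset C$ be an affine open set with a frame of $A$. Then $s$ is
a morphism from $U$ to the cone $\widehat X\subset\mathbb A^{N+1}$
defined by the $F_j$. Take variables $B_q=(B_{0,q},\ldots,B_{N,q})$ of
weight $q$, for $1\leq q\leq k$. Define $\cS(U)$ to be the quotient of
$\OO_C(U)[B_{i,q}]$ by the coefficients of $t,\ldots,t^k$ in the
polynomials
\begin{equation}\label{eq:equations}
 F_j(s+B_1t+\cdots+B_kt^k).
\end{equation}
The coefficient of $t^q$ is homogeneous of weight $q$. A change of frame
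multiplies $s$ by a unit, and we let it multiply every $B_q$ by the same
unit. Since the $F_j$ are homogeneous, these rings glue to a sheaf of
graded $\OO_C$-algebras $\cS=\bigoplus_{m\geq0}\cS_m$, and
\[
 B_{i,q}\in H^0(C,\cS_q\otimes A).
\]

The cone is smooth of dimension $n+1$ along $s$. The Jacobian matrix
$(dF_j(s))_j$ therefore has constant rank, and its kernel is a subbundle
$E\subset A^{\oplus(N+1)}$. The Euler sequence gives
\[
 0\longrightarrow\OO_C\xrightarrow{\ s\ }E\longrightarrow f^*T_X
 \longrightarrow0,
\]
so $E$ has rank $n+1$ and degree $d$.

\begin{lemma}[The Green--Griffiths filtration]\label{lem:filtration}
Each $\cS_m$ is a vector bundle. It has a finite filtration with
associated graded bundle
\[
 \bigoplus_{l_1+2l_2+\cdots+kl_k=m}
 \Sym^{l_1}(E^\vee)\otimes\cdots\otimes\Sym^{l_k}(E^\vee).
\]
\end{lemma}

\begin{proof}
Every point of $C$ has a neighborhood $U$ as above such that some
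coordinate projection $\widehat X\to\mathbb A^{n+1}$ is \'etale along
$s(U)$. For an $\OO_C(U)$-algebra $R$, an $\OO_C(U)$-homomorphism
$\cS(U)\to R$ is an $R[t]/(t^{k+1})$-point of $\widehat X$ that reduces
to $s$ modulo $t$. By the unique lifting property of \'etale maps, the
coefficients of $t,\ldots,t^k$ in the $n+1$ chosen coordinates can be
prescribed freely, and they determine the point. Thus $\cS(U)$ is a
polynomial ring with $n+1$ variables of each weight $1,\ldots,k$. For
$\fn=\bigoplus_{m>0}\cS_m$, it follows that the natural map
\[
 \Sym(\fn/\fn^2)\longrightarrow\bigoplus_{l\geq0}\fn^l/\fn^{l+1}
\]
is an isomorphism. The coefficient of $t^q$ in~\eqref{eq:equations} has
linear part $dF_j(s)B_q$. Hence $\fn/\fn^2$ consists of one copy of
$E^\vee$ in each weight $1,\ldots,k$. Now take the part of weight $m$.
\end{proof}

\subsection{Maps to negative line bundles}
The following property is all that we shall retain from the hypothesis
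on $K_X$.

\begin{definition}\label{def:negative}
A graded quotient algebra $\cR$ of $\cS$ is \emph{negative} if, for every
real number $\beta$, there are an integer $m\geq0$, a line bundle $M$ on
$C$, and a nonzero $\OO_C$-linear map
\begin{equation}\label{eq:negative}
 \varphi:\cR_m\longrightarrow M
 \qquad\text{with}\qquad \deg M+\frac{am}{r}<-\beta.
\end{equation}
\end{definition}

\begin{proposition}[The slope estimate]\label{prop:slope}
The algebra $\cS$ is negative.
\end{proposition}

\begin{proof}
The summand of Lemma~\ref{lem:filtration} indexed by $(l_1,\ldots,l_k)$
has slope $-ld/(n+1)$, where $l=l_1+\cdots+l_k$. The total rank of the
summands with given $l$ and $m$ is the coefficient of $u^lz^m$ in
\[
 G(u,z)=\prod_{q=1}^k(1-uz^q)^{-(n+1)}.
\]
For $0<z<1$ we therefore have
\[
 \sum_m(\rk\cS_m)z^m=G(1,z),\qquad
 \sum_m(\deg\cS_m)z^m=-\frac{d}{n+1}\,\frac{\partial G}{\partial u}(1,z).
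\]
Put $\lambda_m=\deg\cS_m/\rk\cS_m$. Taking logarithmic derivatives of
$G$ in $u$ and in $z$ gives
\[
 \frac{\sum_m(\lambda_m+am/r)(\rk\cS_m)z^m}{\sum_m(\rk\cS_m)z^m}
 =\sum_{q=1}^k\Bigl(\frac{(n+1)aq}{r}-d\Bigr)\frac{z^q}{1-z^q}.
\]
As $z\to1$, the right side multiplied by $1-z$ tends to
$(n+1)\delta a-d\sum_{q\leq k}1/q$, which is negative
by~\eqref{eq:order}. So the right side tends to $-\infty$. The left side
is a weighted average of the numbers $\lambda_m+am/r$, and these numbers
are thus unbounded below.

Let $g$ be the genus of $C$, and let $M$ be a line bundle of degree
$\lfloor\lambda_m\rfloor+g$. By Riemann--Roch,
\[
 \chi(\cS_m^\vee\otimes M)=(\rk\cS_m)(\deg M-\lambda_m+1-g)>0,
\]
so there is a nonzero map $\cS_m\to M$. It satisfies~\eqref{eq:negative}
if we choose $m$ with $\lambda_m+am/r<-\beta-g$.
\end{proof}

\section{From jets to polynomial curves}\label{sec:polynomial}

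Let $\cR$ be a graded quotient of $\cS$, with $\cR_m=0$ for $m<0$. For a
map $\varphi:\cR_m\to M$ and a section
$\sigma\in H^0(C,\cR_w\otimes A^j)$, define
\[
 \varphi_\sigma:\cR_{m-w}\longrightarrow M\otimes A^j,\qquad
 v\longmapsto\varphi(\sigma v).
\]
Through local frames of $A$, a family of such sections generates a
homogeneous ideal of $\cR$. The map $\varphi$ descends to the quotient
by this ideal exactly when $\varphi_\sigma=0$ for each $\sigma$ in the
family.

\begin{lemma}[Descent in the weight]\label{lem:descent}
If $\cR$ is negative, then so is its quotient by any family of sections
$\sigma\in H^0(C,\cR_w\otimes A^j)$ with $w\geq rj>0$, where $w$ and $j$
may depend on $\sigma$.
\end{lemma}

\begin{proof}
Fix $\beta$, and choose a nonzero map $\varphi$
satisfying~\eqref{eq:negative} with $m$ as small as possible. For
$\sigma$ in the family,
\[
 \deg(M\otimes A^j)+\frac{a(m-w)}{r}\leq\deg M+\frac{am}{r}<-\beta.
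\]
Since $m-w<m$, minimality forces $\varphi_\sigma=0$. Thus $\varphi$
descends to the quotient.
\end{proof}

By Proposition~\ref{prop:slope} and Lemma~\ref{lem:descent}, the algebra
\[
 \cP=\cS/(B_{i,q}:0\leq i\leq N,\ r<q\leq k)
\]
is negative. Let $K=\Bbbk(C)$, and trivialize $A$ at the generic point
of $C$. The generic stalk $\cP_K$ is a finitely generated $K$-algebra.
Its points over an algebraic closure $\overline K$ are the polynomials
\begin{equation}\label{eq:gamma}
 \gamma(t)=s+b_1t+\cdots+b_rt^r,\qquad b_q\in\overline K^{N+1},
\end{equation}
for which every $F_j(\gamma)$ is divisible by $t^{k+1}$. But
$F_j(\gamma)$ has degree at most $\delta r=k$, so it is zero. Each such
point therefore defines a morphism
$[\gamma]:\PP^1_{\overline K}\to X_{\overline K}$ of degree at most $r$,
which sends $0$ to $[s]$.

\begin{proposition}[A nonconstant polynomial curve]\label{prop:nonconstant}
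For some $\overline K$-point $\gamma$ of $\cP_K$, the morphism
$[\gamma]$ is nonconstant.
\end{proposition}

\begin{proof}
Let $\cI\subset\cP$ be the ideal generated by the minors
\[
 f_iB_{l,q}-f_lB_{i,q}\in H^0(C,\cP_q\otimes A^2).
\]
Modulo $\cI$, the quotients $B_{i,q}/f_i$ on the open sets
$\{f_i\neq0\}$ glue to a global section $\eta_q$ of $(\cP/\cI)_q$, and
$B_{i,q}=f_i\eta_q$. Each graded piece of $\cP/\cI$ is therefore
generated by global sections, namely monomials in the $\eta_q$.

Suppose that $[\gamma]$ is constant for every $\gamma$. Then each $b_q$
in~\eqref{eq:gamma} is proportional to $s$, so the minors vanish at all
$\overline K$-points of $\cP_K$. By the Nullstellensatz, $\cI_K^p=0$ for
some $p\geq1$. As $\cP$ is negative, we can choose a nonzero map
$\varphi:\cP_m\to M$ with $\deg M<-2pa$.

Let $\sigma$ be a product of $\ell\geq0$ minors. For $\ell=0$ we have
$\varphi_\sigma=\varphi\neq0$. For $\ell\geq p$ the map $\varphi_\sigma$
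vanishes at the generic point, and hence everywhere, since its target is
a line bundle. Choose $\sigma$ with $\varphi_\sigma\neq0$ and $\ell$ as
large as possible; then $\ell<p$. By maximality, $\varphi_\sigma$
descends to a nonzero map from a graded piece of $\cP/\cI$ to
$M\otimes A^{2\ell}$. This line bundle thus has a nonzero global
section, although its degree $\deg M+2\ell a$ is negative. This is a
contradiction.
\end{proof}

\section{Rational curves through a prescribed point}\label{sec:points}

It remains to specialize. By a \emph{cover} we mean a finite surjective
morphism $\rho:\widetilde C\to C$ from a smooth connected projective
curve. We use elimination of indeterminacy: a rational map from a smooth
projective surface to $X$ becomes a morphism after finitely many point
blowups, all lying over points where it is
undefined~\cite[Tag~0C5H]{Stacks}.

\begin{lemma}[Specialization]\label{lem:specialization}
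Let $\rho:\widetilde C\to C$ be a cover, and let $W\to\widetilde C$ be a
$\PP^1$-bundle with a section $\Sigma_0$. Suppose that a rational map
$W\dashrightarrow X$ is nonconstant on the generic fiber and agrees with
$f\circ\rho$ at the generic point of $\Sigma_0$. Resolve it by point
blowups $\epsilon:S\to W$ to a morphism $\Phi:S\to X$. Then, for each
closed point $y\in\widetilde C$, some component of the effective cycle
$Z_y=\Phi_*\epsilon^*W_y$ is a rational curve through $f(\rho(y))$.
\end{lemma}

\begin{proof}
The fiber $S_y=\epsilon^*W_y$ is connected and its components are
rational, since a point blowup preserves both properties. The bundle
$\Phi^*\OO_X(1)$ has the same degree on all fibers, and this degree is
positive. Thus $\Phi(S_y)$ is connected and is not a point. It is
therefore the union of the images of the noncontracted components, which
are the components of $Z_y$. Finally, the strict transform of $\Sigma_0$
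is a section of $S\to\widetilde C$ on which $\Phi$ equals $f\circ\rho$,
so $f(\rho(y))\in\Phi(S_y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The point $\gamma$ of Proposition~\ref{prop:nonconstant} is defined over
a finite extension of $K$, that is, over the function field of a cover
$\rho:\widetilde C\to C$. Apply Lemma~\ref{lem:specialization} to
$[\gamma]:\widetilde C\times\PP^1\dashrightarrow X$, to the section
$t=0$, and to a point $y$ with $f(\rho(y))=x$. We obtain a rational
curve through $x$, of degree at most $r$. Its normalization, with a
suitable choice of coordinate, is the required morphism.
\end{proof}

\section{Numerical decomposition}\label{sec:domination}

For Theorem~\ref{thm:domination} we must choose $\gamma$ more carefully.
A second application of Lemma~\ref{lem:descent} makes this possible.
Let $\pi:Y=\Proj_C\cP\to C$. Fix a positive multiple $e$ of $r!$ such
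that $\bigoplus_j\cP_{ej}$ is generated by
$\cP_e$~\cite[Tag~0EGH]{Stacks}. Then $H=\OO_Y(e)$ is a $\pi$-ample line
bundle. We use Kleiman's theorem in the following form: on a projective
scheme, the tensor product of a nef and an ample line bundle is
ample~\cite[Corollary~1.4.10]{Laz04}.

\begin{lemma}[A curve of polynomial maps]\label{lem:curve}
There is an integral curve $\Gamma\subset Y$ with $H\cdot\Gamma<0$. It
dominates $C$.
\end{lemma}

\begin{proof}
Suppose that $H$ is nef. The bundle $H\otimes\pi^*A^c$ is ample for
$c\gg0$, and tensoring it with $H^{c-1}$ shows that $H\otimes\pi^*A$ is
ample. Take $j\geq1$ so large that $H^j\otimes\pi^*A^j$ is globally
generated and $\cP_{ej}\to\pi_*H^j$ is an isomorphism. Let $\cR$ be the
quotient of $\cP$ by all sections in $H^0(C,\cP_{ej}\otimes A^j)$. Since
$e\geq r$, Lemma~\ref{lem:descent} shows that $\cR$ is negative.

These sections have no common zero on $Y$, so $\Proj_C\cR$ is empty and
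only finitely many $\cR_m$ are nonzero. Choose $c'$ such that all
$\cR_m\otimes A^{c'}$ are globally generated. A nonzero map $\cR_m\to M$
then forces $\deg M\geq-ac'$, so $\cR$ is not negative. This
contradiction gives $\Gamma$, which cannot lie in a fiber because $H$ is
$\pi$-ample.
\end{proof}

The remaining steps are those of Guo and Xie~\cite{GX26}, carried out
in the coordinates $b_{i,q}$. The last one uses Mori's two-point
bend-and-break: if $X$ is smooth and $R$ is an integral rational curve
through $x$ with $-K_X\cdot R\geq n+2$, then $R$ is numerically
equivalent to a sum of at least two integral rational curves, not
necessarily distinct, one of which contains $x$. See~\cite{Mor79}
and~\cite[Proposition~3.2 and \S2.3]{Deb01}.

\begin{proof}[Proof of Theorem~\ref{thm:domination}]
\proofheading{The parameter line.}
Lift the generic point of $\Gamma$ to a $\overline K$-point $\gamma$ of
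$\cP_K$, and choose a cover $\rho:\widetilde C\to C$ over whose function
field $\gamma$ is defined. Its coefficients $b_{i,q}$ are rational
sections of $\rho^*A$, not all zero. Put
\[
 D=\sum_{y\in\widetilde C}
 \Bigl(\min_{i,q}\frac{\ord_y b_{i,q}}{q}\Bigr)[y].
\]
This $\mathbb Q$-divisor is compatible with pullback to further covers.
By adjoining an $e$-th root of a rational function with a simple zero at
each point of its support, we may assume that it is integral. Set
$L=\OO_{\widetilde C}(D)$. The $b_{i,q}$ are then regular sections of
the bundles $\rho^*A\otimes L^{-q}$, with no common zero. Substituting
them for the $B_{i,q}$ gives a graded homomorphism
$\rho^*\cP\to\bigoplus_mL^{-m}$. It is surjective in weight $e$, since
every $q\leq r$ divides $e$. It therefore defines a morphism
$\tau:\widetilde C\to Y$ with image $\Gamma$ and
$\tau^*H\simeq L^{-e}$. Hence
\[
 \mu:=\frac{\deg L}{\deg\rho}>0.
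\]

\proofheading{The two sections.}
Let $W$ be the $\PP^1$-bundle obtained by adding a section
$\Sigma_\infty$ to the total space of $L$, and let $\Sigma_0$ be the
zero section. The fiber coordinate $\xi$ is a rational section of the
pullback of $L$, with divisor $\Sigma_0-\Sigma_\infty$. Thus, for every
closed point $y\in\widetilde C$,
\begin{equation}\label{eq:sections}
 \Sigma_0\equiv\Sigma_\infty+(\deg L)W_y.
\end{equation}
The tuple $\rho^*s+\sum_qb_q\xi^q$ defines a rational map
$W\dashrightarrow X$ that is regular along $\Sigma_0$ and equals
$f\circ\rho$ there. If it were constant on the generic fiber, each $b_q$
would be the product of the nowhere vanishing tuple $\rho^*s$ with a
global section of $L^{-q}$. All $b_q$ would then vanish, as $\deg L>0$.
So Lemma~\ref{lem:specialization} applies, and the blowups can be taken
away from $\Sigma_0$. Applying $\Phi_*\epsilon^*$ to~\eqref{eq:sections}
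and dividing by $\deg\rho$, we get
\[
 f_*[C]\equiv\frac{1}{\deg\rho}\,\Phi_*\epsilon^*\Sigma_\infty+\mu Z_y.
\]
Given $x$, choose $y$ with $f(\rho(y))=x$. Then $Z_y$ contains an
integral rational curve $R$ through $x$, and $f_*[C]-\mu R$ is
numerically equivalent to an effective $\mathbb Q$-cycle.

\proofheading{The anticanonical degree.}
Among the integral rational curves through $x$ with this last property,
let $R_x$ have least degree in $\PP^N$. If $-K_X\cdot R_x\geq n+2$,
bend-and-break gives $R_x\equiv R'+Z'$, where $R'$ is an integral
rational curve through $x$ and $Z'$ is effective and nonzero. Then $R'$
has the same property and smaller degree, which is impossible. Hence
$-K_X\cdot R_x\leq n+1$. The inequality for a nef divisor $P$ follows
from $P\cdot Q_x\geq0$.
\end{proof}

\end{document}
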